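# A short proof of Xie's multiplicity formula for graded algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a homogeneous inclusion $A\subseteq B$ of standard graded algebras over an Artinian local ring, Xie expressed $e(B)$ in terms of $e(A)$ and local $j$-multiplicities of general hyperplane sections. We give a short, self-contained proof that uses only Hilbert functions of one variable. It treats the cases $\dim A=\dim B$ and $\dim A<\dim B$ together. It also gives a formula without the reducedness and constant-rank hypotheses.

## 1. The theorem

Let $(R_0,\mathfrak m_0)$ be an Artinian local ring with infinite residue field $k$. Let $B$ be a standard graded Noetherian ring with $B_0=R_0$, and let $a_1,\dots,a_n\in B_1$. Put
$$A=R_0[a_1,\dots,a_n],\quad I=A_1B,\quad d=\dim B,\quad s=\dim A,\quad g=\operatorname{ht}I .$$
Comparing Hilbert functions gives $s\le d$. The special fiber ring of $I$ is $A/\mathfrak m_0A$, so $s$ is the analytic spread of $I$. We write $\lambda$ for length.

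For $\Lambda=(\alpha_{i\nu})\in R_0^{sn}$, set
$$x_i=\sum_\nu\alpha_{i\nu}a_\nu,\qquad \mathfrak b_i=(x_1,\dots,x_i)A,\qquad J_i=\mathfrak b_iB:_BI^\infty ,$$
with $\mathfrak b_0=0$. A statement holds for *general* $\Lambda$ if it holds whenever the image $\overline\Lambda$ lies in some dense open subset of $k^{sn}$.

Let $\mathfrak Q_0$ be the set of minimal primes $q$ of $I$ with $\dim B/q=d$. For $1\le i\le s$, let $\mathfrak Q_i$ be the set of minimal primes $q$ of $J_{i-1}+I$ with $\dim B/q=d-i$. Define
$$v_0=\sum_{q\in\mathfrak Q_0}e_{I_q}(B_q)\,e(B/q),\qquad
v_i=\sum_{q\in\mathfrak Q_i}j_1\big(I_q/\mathfrak b_{i-1}B_q\big)\,e(B/q).$$
Here $j_1(\mathfrak a)=\lim_j\lambda\big(H^0_{\mathfrak n}(\mathfrak a^j/\mathfrak a^{j+1})\big)$ for an ideal $\mathfrak a$ of analytic spread one in a local ring with maximal ideal $\mathfrak n$.

The component of $I^j$ in degree $m+j$ is $A_jB_m$. Hence
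$$G:=\operatorname{gr}_I(B)=\bigoplus_{m\ge0}G_{[m]},\qquad G_{[m]}=\bigoplus_{j\ge0}A_jB_m/A_{j+1}B_{m-1},$$
and $G$ is standard graded over $G_{[0]}=A$. Let $\mathfrak P$ be the set of primes $p$ of $A$ with $\dim A/p=s$. For $p\in\mathfrak P$, the ring $G_p=A_p\otimes_AG$ is standard graded over the Artinian local ring $A_p$.

For a finitely generated graded module $M$ of dimension at most $t$, put
$$e_t(M)=\lim_{m\to\infty}\frac{t!}{m^t}\sum_{u\le m}\lambda(M_u).$$
This is $e(M)$ if $\dim M=t$, and $0$ otherwise.

**Theorem.** *For general $\Lambda$ the following hold.*

**(a)** *For $1\le i\le s$ and $q\in\mathfrak Q_i$, the ideal $I_q/\mathfrak b_{i-1}B_q$ has analytic spread one. Moreover*
$$e(B)=v_0+v_1+\dots+v_s .$$

**(b)** *If $s\ge1$, then $\dim G_p\le d-s$ for all $p\in\mathfrak P$, and*
$$v_s=\sum_{p\in\mathfrak P}e_{d-s}(G_p)\,e(A/p).$$

**(c)** *Suppose that $s\ge1$, that $A_p$ is reduced for all $p\in\mathfrak P$, and that one of the following holds:*

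- (i) *$s=d$, and $\operatorname{rank}_{A_p}B_p=r$ for all $p\in\mathfrak P$;*
- (ii) *$G_p$ has dimension $d-s$ and degree $r$ over $A_p$ for all $p\in\mathfrak P$.*

*Then*
$$e(B)=r\,e(A)+v_0+\sum_{i=\max\{1,g\}}^{s-1}v_i. \tag{1}$$

Part (c) is Xie's main result [X, Theorems 4.1 and 4.9], and part (a) is [X, Theorem 3.1]. Part (b) extends [X, Proposition 4.6] by removing all its hypotheses on $A_p$ and $G_p$.

Three conventions in [X] need comment.

- The condition $s\ge1$ is implicit there. For $s=0$ the hypotheses force $A=k$ and $e(B)=re(A)=v_0$, so (1) would count this number twice.
- The coefficients of the $x_i$ lie in $R_0$. This is explicit in [X, Theorems 4.1 and 4.9]. It is also the intended reading of [X, Theorem 3.1], whose proof uses that the $x_i$ are linear forms.
- The degree of an algebra $D$ over an infinite field is defined there as its least rank over a Noether normalization $P$. For standard graded $D$ this is $e(D)$. Indeed, with $\mathfrak n=D_+\cap P$ we have $\operatorname{rank}_PD=e_{\mathfrak n}(D_{\mathfrak n})\ge e(D)$, with equality when $P$ is generated by linear forms.

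### Previous work

Simis, Ulrich and Vasconcelos [SUV, 6.4] proved the formula when $s=d$, $B$ is equidimensional and $\dim B/I=1$. For larger $\dim B/I$ they obtained an inequality, which Validashti [V] sharpened.

Xie's is the only proof of the full theorem that I know. It relies on three earlier results:

- the Achilles–Manaresi length formula for super-reductions [AM1, 3.8];
- their identification of the degrees of Stückrad–Vogel cycles with bigraded Hilbert coefficients of $\operatorname{gr}_{\mathfrak m}(\operatorname{gr}_IB)$, where $\mathfrak m$ is the homogeneous maximal ideal [AM2, 4.1];
- the relative multiplicity formula [SUV, 6.1].

For $s<d$ it then needs a second argument. This adjoins three generic matrices and constructs an intermediate algebra and a new super-reduction, in order to return to the case $s=d$.

Parts of the theorem have other treatments. Trung [T, Theorems 3.4 and 4.6] interprets the multiplicities of saturations such as $B/J_i$ as mixed multiplicities, and the degrees of Stückrad–Vogel cycles as their differences. Cid-Ruiz, Polini and Ulrich [CPU, Theorem C] describe the corresponding cycles in Noetherian local rings, for sequentially general elements. Cid-Ruiz and Cutkosky [CC] recover the multiplicities of these cycles by intersection theory on a blow-up. For the last term $v_s$, the simplest direct argument I know is that of Kustin, Polini and Ulrich [KPU, Proposition 3.6 and Corollary 3.7]. It covers the case where $s=d$ and $B$ is a Veronese subring of a polynomial ring over a field.

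### What is new

We filter $B$ by the finitely generated $A$-modules
$$F_m=A\cdot(B_0+\dots+B_m),\qquad F_{-1}=0 .$$
For $C=B/J_{s-1}$ we show that there is a constant $c$ with
$$\lambda(C_m)\ \le\ e_s(F_m)\ \le\ \lambda(C_{m+c})\qquad\text{for all }m\ge0. \tag{2}$$
Comparing leading coefficients gives (b). The proof of (2) takes one paragraph. It replaces the bigraded multiplicities, the relative multiplicity formula, and the whole reduction from $s<d$ to $s=d$.

The remaining ideas are known, and we prove what we need of them. Lemma 2 adapts the specialization argument of [X, Proposition 2.3]. Step 1 is the classical superficial element argument in dimension one. Step 2 is the Stückrad–Vogel algorithm [SV], as in [X]. The products $A_jB_m$ already occur in [SUV].

We quote only textbook facts (see [E]). These are the existence of Hilbert and Hilbert–Samuel polynomials, the lemmas of Nakayama and Artin–Rees, and the following two results.

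- *Associativity.* If $M$ is a finitely generated graded $R$-module with $\dim M\le t$, then $e_t(M)=\sum\lambda(M_q)\,e(R/q)$, summed over the primes $q\in\operatorname{Supp}M$ with $\dim R/q=t$.
- *Generic freeness* [E, Theorem 14.4]. If $N$ is a finitely generated algebra over a Noetherian domain $P$, then $N[f^{-1}]$ is free over $P[f^{-1}]$ for some nonzero $f\in P$.

## 2. The filtration and general sequences

For $j\ge 0$, the component of $F_m$ in degree $m+j$ is $A_jB_m$. In degrees below $m$, the modules $F_m$ and $F_{m-1}$ agree. Thus $F_m/F_{m-1}=G_{[m]}$. The same computation applies to any graded quotient ring $C$ of $B$. If $\overline F_m$ is the image of $F_m$ in $C$, then
$$\operatorname{gr}_I(C)=\bigoplus_{m\ge0}\overline F_m/\overline F_{m-1} \tag{3}$$
as $A$-modules. On the left, elements of $A_1$ act through their classes in $I/I^2$.

From now on $a$ ranges over $a_1,\dots,a_n$. We repeatedly use the following observation.

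> $(*)$ Over a graded ring generated over its degree zero part by the elements $a$ of degree one, a finitely generated graded module $M$ with $M[a^{-1}]=0$ for every $a$ vanishes in large degrees.

This holds because a power of $(a_1,\dots,a_n)$ kills the generators of $M$.

Call $\mathbf x=x_1,\dots,x_s$ *filter-regular* on an $A$-module $M$ if $x_i$ acts injectively on $(M/\mathfrak b_{i-1}M)[a^{-1}]$ for all $i$ and all $a$. The module need not be finitely generated. This property passes to direct summands and to increasing unions.

**Lemma 1.** *Let $0\to M'\to M\to M''\to0$ be exact, with $\mathbf x$ filter-regular on $M''$. Then*
$$0\to(M'/\mathfrak b_iM')[a^{-1}]\to(M/\mathfrak b_iM)[a^{-1}]\to(M''/\mathfrak b_iM'')[a^{-1}]\to0$$
*is exact for $0\le i\le s$ and all $a$. If $\mathbf x$ is also filter-regular on $M'$, then it is filter-regular on $M$.*

*Proof.* Induct on $i$, applying the snake lemma to multiplication by $x_i$ on the sequence for $i-1$. ∎

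**Lemma 2.** *For general $\Lambda$, the sequence $\mathbf x$ is filter-regular on $F_m$ and on $B/F_m$ for all $m\ge-1$.*

*Proof.* The ring $N=\bigoplus_t\mathfrak m_0^tG/\mathfrak m_0^{t+1}G$ is a finitely generated $k$-algebra. Take variables $Z=(z_{i\nu})$, and put
$$X_i=\sum_\nu z_{i\nu}a_\nu,\qquad N_i=N[Z]/(X_1,\dots,X_i).$$
Once $a=a_\nu$ is inverted, $X_1,\dots,X_s$ can replace $z_{1\nu},\dots,z_{s\nu}$ as polynomial variables. So the sequences
$$0\to N_{i-1}[a^{-1}]\xrightarrow{\ X_i\ }N_{i-1}[a^{-1}]\to N_i[a^{-1}]\to0$$
are exact. By generic freeness, their right-hand terms all become flat over $k[Z]$ after inverting one nonzero $f\in k[Z]$. If $f(\overline\Lambda)\ne0$, the sequences therefore stay exact under the specialization $Z\mapsto\overline\Lambda$. This says that $\mathbf x$ is filter-regular on $N$.

Since $\mathfrak m_0$ is nilpotent, Lemma 1 shows that $\mathbf x$ is filter-regular on $G$, and hence on its summands $F_m/F_{m-1}$. By Lemma 1 again, it is filter-regular on $F_u/F_m$ for all $u\ge m\ge-1$. Finally, $B/F_m=\bigcup_uF_u/F_m$. ∎

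## 3. Proof of the theorem

Fix $\Lambda$ as in Lemma 2. We begin with two consequences of that lemma.

First, by $(*)$, the element $x_i$ acts injectively on $F_m/\mathfrak b_{i-1}F_m$ in large degrees. So each cut replaces the Hilbert polynomial by its first difference. If $s\ge1$, then $s-1$ cuts give
$$\lambda\big([F_m/\mathfrak b_{s-1}F_m]_j\big)=e_s(F_m)\qquad\text{for each }m\text{ and all }j\gg0. \tag{4}$$
For $F_0=A$, making all $s$ cuts shows that $A/\mathfrak b_s$ vanishes in all degrees greater than some $c\ge 0$. In particular $J_s=B$.

Second, $B/J_{i-1}$ has no $I$-torsion, so it embeds in the product of the rings
$$(B/J_{i-1})[a^{-1}]=(B/\mathfrak b_{i-1}B)[a^{-1}]. \tag{5}$$
Thus $x_i$ is a nonzerodivisor on $B/J_{i-1}$. Since $J_{i-1}+x_iB\subseteq J_i$, induction on $i$ gives
$$\dim B/J_i\ \le\ \dim B/(J_{i-1}+x_iB)\ \le\ d-i. \tag{6}$$

In the three steps below we write $C=B/J_{i-1}$ and $x=x_i$, where $1\le i\le s$.

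### Step 1. The local terms are lengths

Let $q\in\mathfrak Q_i$ and $L=C_q$. By (6), $q$ is minimal over $J_{i-1}+xB$. So $\dim L=1$, and $IL$ is primary to the maximal ideal.

By (5) and Lemma 2 for $B/F_{m-1}$, the element $x$ acts injectively on $(C/\overline F_{m-1})[a^{-1}]$ for every $m$. By (3), it acts injectively on $\operatorname{gr}_I(C)[a^{-1}]$. Apply $(*)$ to the annihilator of $x$ in $\operatorname{gr}_I(C)$, with the $I$-adic grading, and then localize at $q$. We find that
$$x:\ I^jL/I^{j+1}L\longrightarrow I^{j+1}L/I^{j+2}L$$
is injective for $j\gg0$. Since $\dim L=1$, both sides have the same length for $j\gg0$, so the map is bijective. Nakayama's lemma gives $I^{j+1}L=xI^jL$. As $x$ is a nonzerodivisor on $L$,
$$\lambda(I^jL/I^{j+1}L)=\lambda(L/xI^jL)-\lambda(xL/xI^jL)=\lambda(L/xL).$$

Now put $L'=B_q/\mathfrak b_{i-1}B_q$. The kernel of $L'\to L$ is killed by a power of $I$. By Artin–Rees, it meets $I^jL'$ in zero for $j\gg0$. Hence $I^jL'/I^{j+1}L'$ also has the constant positive length $\lambda(L/xL)$ for $j\gg0$. Therefore $IL'$ has analytic spread one, and
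$$j_1(I_q/\mathfrak b_{i-1}B_q)=\lambda\big((C/xC)_q\big). \tag{7}$$

### Step 2. The sum telescopes

Since $x$ is a linear nonzerodivisor on $C$, we have $e_{d-i+1}(C)=e_{d-i}(C/xC)$. Expand the right side by associativity.

The primes in this sum that contain $I$ are exactly those of $\mathfrak Q_i$. By (7) they contribute $v_i$. At primes not containing $I$, the rings $C/xC$ and $B/J_i$ have the same localizations. No minimal prime of $J_i$ contains $I$, so these primes contribute $e_{d-i}(B/J_i)$. Thus
$$e_{d-i+1}(B/J_{i-1})=v_i+e_{d-i}(B/J_i). \tag{8}$$

The same splitting for $B$ itself gives $e(B)=v_0+e_d(B/J_0)$, because $e_{I_q}(B_q)=\lambda(B_q)$ for $q\in\mathfrak Q_0$. Adding these equations and using $J_s=B$ proves (a).

### Step 3. The last term

Take $i=s$, so that $v_s=e_{d-s+1}(C)$ by (8). Fix $m\ge 0$ and consider the natural map
$$F_m/\mathfrak b_{s-1}F_m\longrightarrow C .$$
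By (5) and Lemma 1, applied to $0\to F_m\to B\to B/F_m\to0$, this map is injective after inverting any $a$. By $(*)$, it is injective in large degrees. Its image in degree $m+j$ is $A_jC_m$. For $j\ge c$ this equals $x^{j-c}A_cC_m$, because $A/\mathfrak b_s$ vanishes in degrees greater than $c$ and $\mathfrak b_{s-1}C=0$. Since $x$ is a nonzerodivisor on $C$, equation (4) gives
$$e_s(F_m)=\lambda(A_cC_m).$$
The inclusions $x^cC_m\subseteq A_cC_m\subseteq C_{m+c}$ now prove (2).

By associativity over $A$, and since $F_u/F_{u-1}=G_{[u]}$, we can rewrite (2) as
$$\lambda(C_m)\ \le\ \sum_{p\in\mathfrak P}e(A/p)\sum_{u\le m}\lambda_{A_p}\big((G_{[u]})_p\big)\ \le\ \lambda(C_{m+c}).$$
Multiply by $(d-s)!/m^{d-s}$ and let $m\to\infty$. Both outer terms tend to $e_{d-s+1}(C)=v_s$. Each inner sum is eventually a polynomial in $m$ of degree $\dim G_p$ with positive leading coefficient. Hence $\dim G_p\le d-s$, and the middle term tends to $\sum_pe_{d-s}(G_p)\,e(A/p)$. This proves (b).

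In (c), each $A_p$ is a field, so $e(A)=\sum_pe(A/p)$. In case (i), $e_0(G_p)=\lambda_{A_p}(G_p)=\lambda_{A_p}(B_p)=r$. In case (ii), $e_{d-s}(G_p)=r$ by hypothesis. In both cases (b) gives $v_s=r\,e(A)$. Finally, a prime in $\mathfrak Q_i$ contains $I$ and has height at most $i$, so $v_i=0$ for $i<g$. Thus (a) becomes (1). ∎

## 4. Special fiber rings

Xie's formula for special fiber rings [X, Theorem 5.1] follows in the same way.

Let $a_1,\dots,a_n\in B_\delta$ with $\delta\ge1$, and put $I=(a_1,\dots,a_n)B$. Grade $A=R_0[a_1,\dots,a_n]$ so that $A_j\subseteq B_{\delta j}$, and assume $s=\dim A\ge1$. Define $x_i$, $J_i$, $v_i$ and $\mathfrak P$ as before. Let $B'=\bigoplus_jB_{\delta j}$ be the Veronese subring, and let $G'=\operatorname{gr}_{A_1B'}(B')$.

**Corollary.** *For general $\Lambda$,*
$$\sum_{p\in\mathfrak P}e_{d-s}(G'_p)\,e(A/p)=\delta^{d-1}e(B)-\sum_{i=0}^{s-1}\delta^{d-i-1}v_i .$$

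*Proof.* Keep the definition of $F_m$. The module $F_m/F_{m-1}$ now lives in the degrees $m+\delta j$, with components
$$A_jB_m/A_{j+1}B_{m-\delta}=[I^j/I^{j+1}]_{m+\delta j}.$$
So (3) still holds. The proofs of Lemma 2 and of (5)–(7) are unchanged.

Put $E_i=e_{d-i}(B/J_i)$. Cutting by a nonzerodivisor of degree $\delta$ multiplies the multiplicity by $\delta$. So Step 2 gives $e(B)=v_0+E_0$ and $\delta E_{i-1}=v_i+E_i$. The right side of the asserted formula therefore equals $\delta^{d-s}E_{s-1}$.

Since $\mathfrak b_{s-1}B\cap B'=\mathfrak b_{s-1}B'$, the ring $C'=B'/\big(\mathfrak b_{s-1}B':(A_1B')^\infty\big)$ is the $\delta$-th Veronese subring of $B/J_{s-1}$. Hence $e_{d-s+1}(C')=\delta^{d-s}E_{s-1}$. Take $\Lambda$ general for the inclusion $A\subseteq B'$ as well. Step 3, applied to that inclusion, identifies $e_{d-s+1}(C')$ with the left side. ∎

In [X, Theorem 5.1], $B$ is reduced, $g>0$, and each $G'_p$ has dimension $d-s$ and degree $r$. The left side is then $r\,e(A)$, and the terms with $i<g$ vanish. Dividing by $r$ gives the formula stated there.
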